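# Serial Dependence, Misspecification, and Inference in Efficient GMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper develops inference for efficient GMM with time series data that is valid uniformly over the degree of misspecification. The weight matrix is the inverse of a heteroskedasticity and autocorrelation consistent (HAC) estimator with $K$ effective degrees of freedom, and the target is the pseudo-true value. For two-step, iterated, and continuously updating GMM, we show that the estimation error splits into two asymptotically independent channels with proportional variances. A sandwich variance multiplied by $1+J/K$, where $J$ is Hansen's statistic, is therefore valid under correct specification, under fixed misspecification, and everywhere in between. For the two-step and iterated targets, a score statistic with the same correction has an $F$ limit even when $K$ is fixed. We also determine the minimax rate. If the moments miss zero by $g$ and the autocovariances have a finite moment of order $\beta\in[1,2]$, the rate is $n^{-1/2}+|g|\,n^{-\beta/(2\beta+1)}$, and GMM attains it.

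## 1 Introduction

Efficient GMM for time series (Hansen, 1982) weights the moments by the inverse of their estimated long-run variance. It is routinely applied to models that their users regard as approximations. When the moment conditions fail, the estimator targets a pseudo-true value, and the usual standard errors need not be valid for that target. Andrews, Chen, and Tecchio (2025) accordingly recommend misspecification-robust standard errors.

For independent or clustered observations, such standard errors are available without knowing whether the model is correct (Hansen and Lee, 2021; Hwang, Kang, and Lee, 2022). Work on weak identification (Kleibergen and Zhan, 2025) and on efficiency (Kang, 2026) has extended this theory. It relies on the weight matrix converging at the same rate as the moments, which a HAC estimator does not do. Glinnan (2026) considers misspecified time series GMM in a design-based framework, but holds the weight fixed in the relevant expansion.

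The closest result for HAC weights is due to Hall and Inoue (2003). Under a fixed violation of the moment conditions, they show that two-step GMM with a centered HAC weight converges at the slower rate of the HAC estimator, and they construct tests for that regime. The limiting variance in that regime vanishes when the model is correct. A researcher thus has two theories with different rates, and we show that choosing between them with the $J$-test can give limiting coverage zero. To our knowledge, two questions have remained open. Can inference on the efficient-GMM target be valid whatever the degree of misspecification? And is the slow rate a defect of HAC weighting, or a property of the target?

We answer both using an idea of Yu and Lee (2026). They decompose the influence function of GMM into moment, Jacobian, weight-matrix, and first-step channels. For optimal minimum distance with i.i.d. data, their Proposition 2 writes the weight-matrix channel as the moment channel times a scalar, and the first-order condition makes the two factors uncorrelated. With Gaussian moments, estimating the weight then multiplies the variance by $1+g'Wg$.

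Our observation is that HAC weighting removes the need for both Gaussian moments and the minimum distance structure. A HAC estimator is built from low-frequency averages, which are asymptotically Gaussian. In addition, the Jacobian and first-step channels are of order $|g|/\sqrt n$, while the weight-matrix channel is of order $|g|/\sqrt K$. Since $K/n\to0$, the last dominates the other two at every value of $g$.

The paper has three main results. First, we obtain one representation and one variance estimator for two-step, iterated, and continuously updating GMM, valid uniformly over the degree of misspecification. Second, for the two-step and iterated targets, we show that a $J$-corrected score test has asymptotically exact size when $K$ is fixed. In that case the estimator need not even be consistent. Third, we prove matching upper and lower bounds on the rate of estimation. The lower bound holds in every model satisfying our regularity conditions and at every i.i.d. law.

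The factor $1+J/K$ is not new. It appears in covariance adjustment for the Gaussian linear model (Rao, 1967). Building on Sun (2014), Hwang and Sun (2017) use it to obtain $F$ limits for correctly specified GMM. Martínez-Iriarte, Sun, and Wang (2020) extend that approach to weak identification, and Hwang and Valdés (2023) add a finite-sample variance correction. These papers maintain the moment conditions. What we establish is that the same factor, applied to the appropriate statistic, accounts for misspecification of any size. The exponent in our lower bound is the classical one for a spectral density at a point (Samarov, 1977; see also Pötscher, 2002).

Section 2 defines the estimators and their channels. Section 3 states the results, Section 4 works through two models, and Section 5 concludes. Proofs are in the Appendix.

## 2 Framework

### 2.1 Setup and Definitions

We observe $X_1,\dots,X_n$ from a strictly stationary process with law $P$. The moment function $g(x,\theta)$ has dimension $q$. The parameter space $\Theta\subset\mathbb R^p$ is compact and convex with nonempty interior, and $m=q-p\ge1$. Write
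$$g(\theta)=\mathbb E\,g(X_t,\theta),\qquad G(\theta)=\frac{\partial g(\theta)}{\partial\theta'},\qquad \nu_t(\theta)=g(X_t,\theta)-g(\theta),$$
and let $\Omega(\theta)=\sum_h\mathbb E[\nu_0(\theta)\nu_h(\theta)']$ be the long-run variance. The sample versions of $g$ and $G$ are $\widehat g$ and $\widehat G$.

For two series $x$ and $y$, define
$$\langle x,y\rangle=\frac1K\sum_{t,u=1}^nM_{tu}\,x_ty_u',\qquad \widehat\Omega(\theta)=\langle g(X,\theta),g(X,\theta)\rangle .$$
We allow two choices of $M$. Both annihilate constants.

- *Cosine estimator* (Phillips, 2005; Müller, 2007; Lazarus et al., 2018). Here $M=\sum_{j=1}^Kf_jf_j'$, where $f_j(t)=\sqrt{2/n}\,\cos(\pi j(t-\tfrac12)/n)$.
- *Centered kernel estimator* (Newey and West, 1987; Andrews, 1991). For bandwidth $B$, set $K=n/(B\int k^2)$ and $M=\Pi M^0\Pi$, where $M^0_{tu}=(K/n)\,k((t-u)/B)$ and $\Pi=I-\mathbf 1\mathbf 1'/n$.

The kernel is even and Lipschitz, with $|k(x)|\le C/(1+x^2)$ and $|1-k(x)|\le C|x|^\beta$ for the $\beta$ of Assumption 1 below. This covers the Bartlett kernel when $\beta=1$, and the Parzen and quadratic spectral kernels for all $\beta\in[1,2]$.

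**Definition 1 (Pseudo-True Values).** Let $\phi_0$ minimize $g(\theta)'W_0g(\theta)$ for a fixed positive definite $W_0$. The pseudo-true value $\theta_0=\theta_0(P)$

- of two-step GMM minimizes $\tfrac12g(\theta)'\Omega(\phi_0)^{-1}g(\theta)$;
- of iterated GMM solves $G(\theta)'\Omega(\theta)^{-1}g(\theta)=0$;
- of continuously updating GMM (CUGMM) minimizes $\tfrac12g(\theta)'\Omega(\theta)^{-1}g(\theta)$.

The estimators $\widehat\phi$ and $\widehat\theta$ solve the sample versions of these problems. For iterated GMM, $\widehat\theta$ minimizes the norm of the sample equation, so any interior fixed point of the iteration qualifies.

One notation covers the three cases. Let $\Omega^*(\theta)$ equal the constant $\Omega(\phi_0)$ for two-step GMM and $\Omega(\theta)$ otherwise. Let $\iota=1$ for CUGMM and $\iota=0$ otherwise. With $v(\theta)=\Omega^*(\theta)^{-1}g(\theta)$ and $G_l$ the $l$th column of $G$, the first-order condition is $\Psi(\theta_0)=0$, where
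$$\Psi_l(\theta)=G_l(\theta)'v(\theta)-\frac\iota2\,v(\theta)'\,\partial_l\Omega^*(\theta)\,v(\theta).$$
Its sample version is $\widehat\Psi$.

### 2.2 The Moment and Weight-Matrix Channels

Let $\theta_*=\phi_0$ for two-step GMM and $\theta_*=\theta_0$ otherwise. Write $g=g(\theta_0)$, $G=G(\theta_0)$, $W=\Omega(\theta_*)^{-1}$, $v=Wg$, and $A=\partial\Psi(\theta_0)/\partial\theta'$. Let $D$ have columns $G_l-\iota\,\partial_l\Omega(\theta_0)v$, and let $\gamma_t=\partial\nu_t(\theta_0)/\partial\theta'$. Define
$$s_t=D'W\nu_t(\theta_*)+\iota\,\gamma_t'v,\qquad z_t=v'\nu_t(\theta_*),$$
and let $\Sigma$ be the long-run variance of $s_t$. When $\iota=0$, $\Sigma=G'WG$.

The long-run variance of $z_t$ is $g'Wg$. The long-run covariance of the $l$th coordinate of $s_t$ with $z_t$ is
$$D_l'v+\frac\iota2\,v'\partial_l\Omega(\theta_0)v=\Psi_l(\theta_0)=0. \tag{1}$$
This is the long-run counterpart of the orthogonality used by Yu and Lee (2026). The moment channel will be the sample mean $\bar s$, and the weight-matrix channel will be $\langle s,z\rangle$. Their relative and combined sizes are measured by
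$$\kappa_n=\frac{n\,g'Wg}{K},\qquad \tau_n^2=\frac1n+\frac{g'Wg}{K}=\frac{1+\kappa_n}{n}.$$

The next definition adapts that of Andrews, Gentzkow, and Shapiro (2020) and Yu and Lee (2026) to an estimator whose rate depends on $g$.

**Definition 2 (Informativeness).** Suppose $(\widehat\theta-\theta_0)/\tau_n$ and $\sqrt n(\widehat g(\theta_0)-g)$ have a joint normal limit. The informativeness $\Delta_l$ is the $R^2$ from projecting the $l$th coordinate of the first limit on the second.

## 3 Inference for Efficient GMM Estimators

### 3.1 Asymptotic Representation under Misspecification

Fix one of the three targets. Let $\mathcal U$ be the set of centered scalar processes formed by the coordinates of $\partial^\alpha\nu_t(\theta)$, for $|\alpha|\le d$ and $\theta\in\Theta$.

**Assumption 1.** There are constants $\beta\in[1,2]$, $c>0$, and $C_1,C_2,\ldots<\infty$, and an integer $d>p/2+2$, such that every $P$ in the class $\mathcal P$ satisfies the following.

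(i) The function $g(x,\cdot)$ is $d$ times continuously differentiable near $\Theta$, and $\mathbb E\sup_\theta|\partial^\alpha g(X_t,\theta)|^2\le C_1$ for $|\alpha|\le d$.

(ii) The processes in $\mathcal U$ have moments of all orders. For every $N\ge2$ and $x^1,\dots,x^N\in\mathcal U$,
$$\sum_{h_2,\dots,h_N}|\operatorname{cum}(x^1_0,x^2_{h_2},\dots,x^N_{h_N})|\le C_N,\qquad \sum_h|h|^\beta|\operatorname{Cov}(x^1_0,x^2_h)|\le C_2 .$$

(iii) The eigenvalues of $\Sigma$, and of $\Omega(\theta)$ for all $\theta$, are at least $c$.

(iv) The ball of radius $c$ around $\theta_0$ lies in $\Theta$. For two-step GMM and CUGMM, the criterion exceeds its minimum by at least $c|\theta-\theta_0|^2$. For two-step GMM, the first step satisfies the same two conditions at $\phi_0$. For iterated GMM, $|\Psi(\theta)|\ge c|\theta-\theta_0|$.

Part (ii) is the cumulant condition of Brillinger (1975), and part (iv) is strong identification of the pseudo-true value. The class contains correct, locally misspecified, and globally misspecified laws alike.

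Let $\widehat W$ be the weight matrix at the estimate, $J=n\,\widehat g(\widehat\theta)'\widehat W\widehat g(\widehat\theta)$, and $\widehat A=\partial\widehat\Psi(\widehat\theta)/\partial\theta'$. Let $\widehat\Sigma=\langle\widehat s,\widehat s\rangle$, where $\widehat s_t$ is the plug-in version of $s_t$. For two-step and iterated GMM, $\widehat\Sigma=\widehat G'\widehat W\widehat G$.

**Proposition 1 (Uniform Representation and Inference).** *Suppose Assumption 1 holds, $K\to\infty$, and $K=o(n^{2\beta/(2\beta+1)})$. For each of the three estimators, either choice of $M$, and every sequence of laws in $\mathcal P$,*
$$\widehat\theta-\theta_0=-A^{-1}\big[\bar s-\langle s,z\rangle\big]+o_p(\tau_n). \tag{2}$$
*Moreover, $(1+J/K)/(1+\kappa_n)\to_p1$ and*
$$\widehat V^{-1/2}(\widehat\theta-\theta_0)\to_dN(0,I_p),\qquad \widehat V=\frac1n\Big(1+\frac JK\Big)\widehat A^{-1}\widehat\Sigma\,(\widehat A^{-1})'. \tag{3}$$

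Because the result holds along every sequence, Wald intervals based on $\widehat V$ have the nominal coverage uniformly over $\mathcal P$. Under correct specification, $J/K\to_p0$ and $A=\Sigma=G'WG$. The interval is then asymptotically the usual efficient one, so robustness has no first-order cost.

**Corollary 1 (Informativeness).** *Under the conditions of Proposition 1, suppose $\kappa_n\to\kappa\in[0,\infty]$ and the limit in Definition 2 exists. Then $\Delta_l=1/(1+\kappa)$ for every $l$, and $1/(1+J/K)$ estimates it consistently.*

In the i.i.d. setting of Yu and Lee (2026), informativeness and the $J$ statistic are distinct diagnostics. With HAC weights one determines the other, and informativeness is zero under any fixed misspecification.

To compare with existing practice, let $I_0$ be the nominal $1-\alpha$ interval for a coordinate of $\theta_0$ that replaces $1+J/K$ in (3) by $1$. Let $I_1$ replace it by $J/K$. The first ignores the weight-matrix channel. The second keeps only that channel, as the fixed-misspecification limit theory does.

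**Corollary 2 (Failure of Single-Regime Intervals).** *Under the conditions of Proposition 1, suppose $\kappa_n\to\kappa\in[0,\infty]$. With $Z$ standard normal and $z_\alpha$ its two-sided critical value, the coverage probabilities of $I_0$ and $I_1$ converge to*
$$\Pr\Big(|Z|\le z_\alpha\sqrt{\tfrac1{1+\kappa}}\Big)\qquad\text{and}\qquad\Pr\Big(|Z|\le z_\alpha\sqrt{1-\tfrac1{1+\kappa}}\Big).$$
*The rule that reports $I_1$ when $J$ exceeds a fixed critical value, and $I_0$ otherwise, has limiting coverage zero whenever $n|g|^2\to\infty$ and $\kappa_n\to0$.*

### 3.2 Inference with a Fixed Number of Degrees of Freedom

In applications $K$ is often small. With $K$ fixed and $g\ne0$, the noise in the weight matrix does not vanish, and neither does the estimation error. Asymptotically exact inference is still possible.

Use the cosine estimator. Let $\widehat W=\widehat\Omega(\widehat\phi)^{-1}$ for the two-step target and $\widehat W=\widehat\Omega(\theta)^{-1}$ for the iterated target. At a hypothesized value $\theta$, with $\widehat G=\widehat G(\theta)$, define
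$$\widehat u(\theta)=(\widehat G'\widehat W\widehat G)^{-1}\widehat G'\widehat W\widehat g(\theta),\qquad J(\theta)=n\,[\widehat g(\theta)-\widehat G\widehat u(\theta)]'\,\widehat W\,[\widehat g(\theta)-\widehat G\widehat u(\theta)].$$
For a fixed $r\times p$ matrix $R$ of rank $r$, let
$$F_R(\theta)=\frac{K-m-r+1}{Kr}\cdot\frac{n\,(R\widehat u(\theta))'\,[R(\widehat G'\widehat W\widehat G)^{-1}R']^{-1}R\widehat u(\theta)}{1+J(\theta)/K}.$$

**Proposition 2 (Uniform $F$ Test).** *Suppose Assumption 1 holds for the two-step or the iterated target. Let $K\ge q$ be any sequence of integers with $K=o(n^{2\beta/(2\beta+1)})$, including a constant sequence. If $c_\alpha$ is the $1-\alpha$ quantile of the $F(r,K-m-r+1)$ distribution, then*
$$\sup_{P\in\mathcal P}\big|P\{F_R(\theta_0(P))>c_\alpha\}-\alpha\big|\to0 .$$

Inverting the test with $R=I_p$ gives a confidence set for $\theta_0$.

**Remark 1.** The score form matters. Under misspecification, $A$ generally differs from $G'WG$ if the moments are nonlinear or the weight is iterated. A conventional Wald statistic divided by $1+J/K$ then has the wrong scale, whereas $F_R$ does not involve $A$. The two statistics coincide for two-step GMM with linear moments (Section 4.1).

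### 3.3 The Optimal Rate of Convergence

Under fixed misspecification, $\tau_n$ tends to zero more slowly than $n^{-1/2}$. The next result shows that no other procedure recovers the parametric rate. Define
$$\mathcal R_n(P)=n^{-1/2}+|g|\,n^{-\beta/(2\beta+1)} .$$

**Proposition 3 (Minimax Rate).** *Suppose Assumption 1 holds for any one of the three targets.*

*(i) If $K\asymp n^{2\beta/(2\beta+1)}$, then $\widehat\theta-\theta_0=O_p(\mathcal R_n(P))$ uniformly over $\mathcal P$.*

*(ii) Fix $\eta\in(0,1)$. There are $c_0>0$, $n_0$, and a class $\mathcal P'\supset\mathcal P$ satisfying Assumption 1 with the same $\beta$ and $d$, for which the following holds. For every $n\ge n_0$, every i.i.d. law $P_0\in\mathcal P$, and every unit vector $e$, there is $P_1\in\mathcal P'$ such that the two laws of $(X_1,\dots,X_n)$ are within $\eta$ in total variation, and*
$$|e'\theta_0(P_1)-e'\theta_0(P_0)|\ge c_0\mathcal R_n(P_0).$$
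*Hence every estimator of $e'\theta_0$ errs by at least $c_0\mathcal R_n(P_0)/2$ with probability at least $(1-\eta)/2$ under one of the two laws. Every interval with coverage at least $1-\alpha$ on $\mathcal P'$ has length at least $c_0\mathcal R_n(P_0)$ with $P_0$-probability at least $1-2\alpha-\eta$.*

**Remark 2.** The bound on length applies even when the data are in fact independent. It is the price of not assuming that they are. For $\beta=2$, the parametric rate is attainable when $|g|=O(n^{-1/10})$, and the rate under fixed misspecification is $n^{-2/5}$. The intervals of Proposition 1 attain $\mathcal R_n$ up to a factor that can be made to diverge arbitrarily slowly.

## 4 Applications

### 4.1 Linear Moment Conditions

Suppose $g(x,\theta)$ is affine in $\theta$, as in linear instrumental variables and linear discount factor models. Let $\widehat\theta$ be the closed-form two-step estimator with the cosine weight. Then $\widehat u(\theta)=\theta-\widehat\theta$ and $J(\theta)=J$ for all $\theta$. Proposition 2 with $R=e'$ gives the interval
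$$e'\widehat\theta\ \pm\ t_{K-m,\,1-\alpha/2}\,\sqrt{\frac{K+J}{K-m}\cdot\frac{e'(\widehat G'\widehat W\widehat G)^{-1}e}{n}} .$$
This is the interval that Hwang and Sun (2017) derive for correctly specified models. It therefore covers the pseudo-true value at the nominal rate, uniformly over the degree of misspecification.

### 4.2 A Mean with a Misspecified Variance Restriction

Take $g(x,\theta)=(x-\theta,\,(x-\theta)^2-1)'$, the example of Schennach (2007) that Yu and Lee (2026) study with i.i.d. data. Let $X_t$ be a Gaussian AR(1) process with mean $\mu$ interior to $\Theta$, variance $\sigma^2\ge1$, and autocorrelation $\rho$. With $W_0=I$, the two-step target is $\theta_0=\phi_0=\mu$. At this value, $g=(0,\sigma^2-1)'$ and $\Omega=\operatorname{diag}(\omega_1,\omega_2)$, where
$$\omega_1=\sigma^2\frac{1+\rho}{1-\rho},\qquad\omega_2=2\sigma^4\frac{1+\rho^2}{1-\rho^2}.$$
Here $\Sigma=1/\omega_1$ and $A=1/\omega_1+2(\sigma^2-1)/\omega_2$. The approximating variance in Proposition 1 is
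$$\Big(\frac1n+\frac{(\sigma^2-1)^2}{\omega_2K}\Big)\frac{\omega_1}{[1+2(\sigma^2-1)\omega_1/\omega_2]^2}.$$
For $\sigma^2=1.5$ and $\rho=0.5$, $\kappa_n=n/(30K)$. At $n=600$ and $K=20$, the weight-matrix channel accounts for half of this variance.

## 5 Conclusion

With a HAC weight matrix, the effect of misspecification on efficient GMM reduces to a curvature adjustment and one scalar, which the $J$ statistic estimates. This yields inference that does not require the researcher to decide whether the model holds. The resulting rate of convergence cannot be improved for these targets.

The results assume strong identification, summable cumulants, and a nonrandom choice of $K$. The fixed-$K$ test does not cover CUGMM, whose first-order condition is quadratic in the estimated weight. We have not addressed these extensions.

## Appendix: Proofs

Constants $C$ and all order symbols are uniform over $\mathcal P$. We work along an arbitrary sequence of laws and pass to subsequences on which bounded population quantities converge. Throughout, $K/n\to0$, and $K\to\infty$ if the kernel estimator is used.

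By Assumption 1(i)–(ii), $g(\cdot)$ and $\Omega(\cdot)$ have bounded derivatives up to order $d\ge3$. For $\Omega$, this follows from Leibniz's rule and uniform convergence of the differentiated autocovariance series. In the same way, the long-run variance of $(\nu_t(\theta),\partial\nu_t(\theta)/\partial\theta')$ is Lipschitz in $\theta$.

For two-step GMM, Assumption 1(iv) and the minimizing property of $\phi_0$ give $c|\phi_0-\theta_0|^2\le C|g(\phi_0)|^2\le C|g|^2$. In all three cases, therefore,
$$|\theta_*-\theta_0|\le C|g|. \tag{A1}$$

### A.1 Preliminary Lemmas

Let $S$ be the $n\times n$ matrix with ones at the positions $(t,t+1)$ and zeros elsewhere. Let $w_h=K^{-1}\sum_tM_{t,t+h}$, with $w_h=0$ for $|h|\ge n$.

**Lemma 1.** *Both choices of $M$ satisfy:*

*(a) $\|M\|_{op}\le C$, $\max_{t,u}|M_{tu}|\le CK/n$, and $\max_t\sum_uM_{tu}^2\le CK/n$;*

*(b) $\operatorname{tr}(M^2)/K\to1$ and $\|(S-I)M\|_F+\|(S'-I)M\|_F=o(\sqrt K)$;*

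*(c) $|1-w_h|\le C\{(K|h|/n)^\beta+|h|/n+1/K\}$ for all $h$.*

*Proof.* The cosine matrix is a projection of rank $K$, and $|f_j(t)|\le\sqrt{2/n}$. This gives (a) and the trace in (b). Bounding first differences gives $|(S-I)f_j|^2\le2(\pi K/n)^2+2/n$, and likewise for $S'$, which completes (b).

For (c), extend $f_j$ to all integers by its formula. Then $\sum_{t=1}^nf_j(t)f_j(t+h)=\cos(\pi jh/n)$. Removing the terms with $t+h$ outside $\{1,\dots,n\}$ changes the sum by at most $2|h|/n$. Now use $1-\cos x\le2|x|^\beta$.

For the kernel, $\sum_h|k(h/B)|\le CB$, so the absolute row sums of $M^0$ are bounded. Thus $M^0$ satisfies (a), and $M-M^0$ has entries $O(1/n)$ and Frobenius norm $O(1)$. Hence $M$ satisfies (a). A Riemann sum gives $\operatorname{tr}[(M^0)^2]/K\to1$. The Lipschitz property gives $\sum_h[k((h+1)/B)-k(h/B)]^2\le C$, so $\|(S-I)M^0\|_F^2=O(K^2/n)$, and likewise for $S'$. This proves (b). Finally, $w_h=(1-|h|/n)_+\,k(h/B)+O(1/K)$, which gives (c). ∎

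In the next lemma, a *process* is a linear combination of elements of $\mathcal U$ whose coefficients have a bounded absolute sum. Write $\Omega_{xy}$ for the long-run covariance of two processes, and put $f_0=n^{-1/2}\mathbf 1$.

**Lemma 2.** *(i) For processes $x$ and $y$, $\operatorname{Var}(f_j'x)\le C$, $\operatorname{Var}\langle x,y\rangle\le C/K$, and $|\mathbb E\langle x,y\rangle-\Omega_{xy}|\le C\{(K/n)^\beta+1/K\}$.*

*(ii) Let $K\to\infty$, and consider finitely many processes with convergent long-run covariances. The linear forms $\sqrt n\,\bar x$ and the quadratic forms $\sqrt K(\langle y,z\rangle-\mathbb E\langle y,z\rangle)$ are jointly asymptotically normal, with the linear forms independent of the quadratic forms. Their covariances are the limits of $\Omega_{x\tilde x}$ and of $\Omega_{y\tilde y}\Omega_{z\tilde z}+\Omega_{y\tilde z}\Omega_{z\tilde y}$, respectively.*

*(iii) For fixed $K$ and such processes, the forms $f_j'x$ with $0\le j\le K$ are jointly asymptotically normal. The covariance of $f_j'x$ and $f_{j'}'y$ converges to the limit of $\Omega_{xy}1\{j=j'\}$.*

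*Proof.* The bias bound follows from $\mathbb E\langle x,y\rangle=\sum_hw_h\operatorname{Cov}(x_0,y_h)$ and Lemma 1(c).

The $n\times n$ cross-covariance matrix of $x$ and $y$ is $\Gamma_{xy}=\sum_h\operatorname{Cov}(x_0,y_h)S_h$, where $S_h=S^h$ for $h\ge0$ and $S_h=(S')^{|h|}$ for $h<0$. Its operator norm is bounded. Telescoping $S_h-I$ and using $\sum_h|h||\operatorname{Cov}(x_0,y_h)|\le C$ gives
$$\|\Gamma_{xy}M-\Omega_{xy}M\|_F=o(\sqrt K),\qquad|\Gamma_{xy}f_j-\Omega_{xy}f_j|\to0\quad\text{for fixed }j. \tag{A2}$$

Consider the joint cumulant of $N\ge2$ forms, each of the type $f_j'x$ or $K^{-1/2}y'Mz$. A linear form has one time position and a quadratic form has two. By the product formula for cumulants (Brillinger, 1975, Theorem 2.3.2), the joint cumulant is a sum over those partitions of the positions that connect all $N$ forms. Each partition contributes the sum, over all time indices, of the forms' coefficients times the product of the cumulants of its blocks. Singleton blocks contribute zero. By connectedness, every block therefore meets at least two forms.

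*Partitions with a block of size three or more.* We show that these contribute $O(\sqrt{K/n})$. Fix the time lags within every block. Summing the absolute block cumulants over these lags costs a constant, by Assumption 1(ii). What remains is a sum, with one free index per block, of a product with one factor per form. Extend the coefficients by zero outside $\{1,\dots,n\}$.

We use the following inequality. If each index occurs in at least two factors, then the sum of the absolute product is at most the product of the $\ell^2$ norms of the factors. It follows by applying Cauchy–Schwarz to one index at a time. By Lemma 1(a), all our factors have bounded $\ell^2$ norm.

Suppose some quadratic form has both positions in one block. Its factor depends on one index and has at most $n$ nonzero values, each $O(\sqrt K/n)$. Its norm is $O(\sqrt{K/n})$, and the claim follows.

Otherwise, some block meets at least three forms. Hold its index fixed and apply the inequality to the other indices. Each form meeting this block then contributes a row norm of $K^{-1/2}M$ or an entry of $f_j$. As a function of the fixed index, each such contribution has bounded $\ell^2$ norm and supremum $O(n^{-1/2})$. There are at least three of them, so the remaining sum is $O(n^{-1/2})$.

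*Partitions into pairs.* Such a partition arranges the forms in a cycle of $N$ quadratic forms, or in a path with a linear form at each end. A cycle contributes $K^{-N/2}\operatorname{tr}(\Gamma_1M\cdots\Gamma_NM)=O(K^{1-N/2})$, where the $\Gamma_i$ are cross-covariance matrices. A path contributes $O(K^{1-N/2})$ by operator norms.

Taking $N=2$ gives the variance bounds in (i). The limiting covariances follow from (A2) and Lemma 1(b). A linear and a quadratic form admit no partition into pairs, so their covariance vanishes. Cumulants of order $N\ge3$ vanish when $K\to\infty$. They also vanish when all forms are linear, because the only connecting partition is then a single block. The method of moments gives (ii) and (iii). ∎

Since $d>p/2+2$, the Sobolev embedding on $\Theta$ gives $\|F\|_{C^2}^2\le C\sum_{|\alpha|\le d}\int_\Theta|\partial^\alpha F|^2$. Taking expectations and applying Leibniz's rule and Lemma 2(i), we obtain
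$$\|\widehat g-g\|_{C^2}=O_p(n^{-1/2}),\qquad\|\widehat\Omega-\Omega\|_{C^2}=O_p\big(K^{-1/2}+(K/n)^\beta\big). \tag{A3}$$
The same argument shows that $\|\sum_tf_j(t)\nu_t(\cdot)\|_{C^2}=O_p(1)$ for each $j$. When $K\to\infty$, it also shows that the HAC estimator for the stacked moments and their first derivatives is consistent uniformly in $\theta$.

The next lemma is deterministic. We apply it both to sampling error and to changes in $P$.

**Lemma 3.** *Replace $(g,\Omega^*)$ by $(g+\delta g,\Omega^*+\delta\Omega)$, where $\delta\Omega$ is symmetric and, for two-step GMM, constant in $\theta$. Suppose $\|\delta g\|_{C^2}\le a$ and $\|\delta\Omega\|_{C^2}\le b$, with $a+b$ below a sufficiently small constant. Then the perturbed problem has a unique solution $\tilde\theta$, which satisfies Assumption 1(iv) with a smaller fixed constant. With $\tilde\Psi$ the perturbed first-order condition and $a_*=a+b|g|$,*
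$$\tilde\Psi(\theta_0)=\ell+O((a+b)a_*),\qquad\tilde\theta-\theta_0=-A^{-1}\ell+O((a+b)a_*).$$
*Here $|\ell|\le Ca_*$ and, with all terms evaluated at $\theta_0$,*
$$\ell_l=(\partial_l\delta g)'v+D_l'W(\delta g-\delta\Omega\,v)-\frac\iota2\,v'(\partial_l\delta\Omega)v .$$

*Proof.* By Assumption 1(iv), the singular values of $A$ are at least $c$, and $A\succeq2cI$ in the minimization problems. The function $\Psi$ has bounded second derivatives, and $\|\tilde\Psi-\Psi\|_{C^1}\le C(a+b)$. Hence $\|\partial\tilde\Psi/\partial\theta'-A\|_{op}\le c/2$ on a ball of fixed radius $r_0\le c$ around $\theta_0$.

For small $a+b$, the map $\theta\mapsto\theta-A^{-1}\tilde\Psi(\theta)$ is a contraction of this ball into itself. It has a unique fixed point $\tilde\theta$, with $|\tilde\theta-\theta_0|\le C|\tilde\Psi(\theta_0)|$. On the ball, $|\tilde\Psi(\theta)|\ge(c/2)|\theta-\tilde\theta|$, and the perturbed criterion is strongly convex in the minimization problems. Outside the ball, the original separation, $cr_0$ or $cr_0^2$, falls by at most $C(a+b)$. Since $\Theta$ is bounded, uniqueness and Assumption 1(iv) follow.

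At $\theta_0$, the change in $v$ is exactly $\delta v=(W^{-1}+\delta\Omega)^{-1}(\delta g-\delta\Omega v)$. Thus $|\delta v|\le Ca_*$ and $\delta v=W(\delta g-\delta\Omega v)+O(ba_*)$. Expanding the definition of $\Psi_l$ and using $\Psi(\theta_0)=0$ gives
$$\tilde\Psi_l(\theta_0)=(\partial_l\delta g)'v+D_l'\delta v-\frac\iota2v'(\partial_l\delta\Omega)v+O((a+b)a_*),$$
which is the first claim. The derivative of $\tilde\Psi$ along the segment from $\theta_0$ to $\tilde\theta$ is $A+O(a+b)$, which gives the second. ∎

Applying Lemma 3 to the first step, with $\Omega^*=W_0^{-1}$ and $b=0$, gives $\widehat\phi-\phi_0=O_p(n^{-1/2})$. By (A3), it follows that
$$\widehat\Omega(\widehat\phi)=\widehat\Omega(\phi_0)+O_p(n^{-1/2}). \tag{A4}$$

### A.2 Proofs of the Main Results

**Proof of Proposition 1.** By (A3) and (A4), Lemma 3 applies with $a=O_p(n^{-1/2})$ and $b=O_p(K^{-1/2})$. Thus $a_*=O_p(\tau_n)$, and its remainders are $o_p(\tau_n)$.

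By (A1) and (A3), the terms of $\ell$ involving $\delta g$ equal $\bar s+O_p(|g|n^{-1/2})$. By (1) and (A4), the terms involving $\delta\Omega$ equal $-\langle s,z\rangle+O_p(|g|n^{-1/2})$. These errors contain the first-step channel and, when $\iota=0$, the Jacobian channel. Since $|g|n^{-1/2}\le C\tau_n\sqrt{K/n}$, we obtain (2) and also
$$\widehat\Psi(\theta_0)=\bar s-\langle s,z\rangle+o_p(\tau_n). \tag{A5}$$

If $g=0$, then $z=0$ and only the linear term is present. Otherwise let $\tilde z=z/\sqrt{g'Wg}$. This is a process in the sense of Lemma 2, with unit long-run variance, and
$$\frac{\bar s-\langle s,z\rangle}{\tau_n}=\sqrt{\frac1{1+\kappa_n}}\,\sqrt n\,\bar s-\sqrt{\frac{\kappa_n}{1+\kappa_n}}\,\sqrt K\,\langle s,\tilde z\rangle . \tag{A6}$$
By (1) and Lemma 2(i), the mean of $\sqrt K\langle s,\tilde z\rangle$ is $O(\sqrt K(K/n)^\beta+K^{-1/2})=o(1)$. By (1) and Lemma 2(ii), $\sqrt n\,\bar s$ and $\sqrt K\langle s,\tilde z\rangle$ converge to independent normal vectors whose common variance is the limit of $\Sigma$. The squared coefficients in (A6) sum to one. Hence (A6) has that same normal limit, whatever the behavior of $\kappa_n$.

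The uniform convergence in and after (A3) gives $\widehat W-W\to_p0$, $\widehat A-A\to_p0$, and $\widehat\Sigma-\Sigma\to_p0$. Any vector $\check g=g+O_p(\tau_n)$ satisfies $\sqrt{n/K}\,|\check g-g|=O_p(\sqrt{(1+\kappa_n)/K})$. Therefore
$$\frac{1+n\,\check g'\widehat W\check g/K}{1+\kappa_n}\to_p1. \tag{A7}$$
Taking $\check g=\widehat g(\widehat\theta)$ proves the claim about $J$, and Slutsky's theorem gives (3). ∎

**Proof of Corollary 1.** By Lemma 2(ii), the quadratic term in (A6) is asymptotically independent of the sample moments. If $\kappa=\infty$, it is the only term that survives, so $\Delta_l=0$. If $\kappa<\infty$, then $g\to0$. By (A1) and (A3), $\sqrt n\,\bar s=G'W\sqrt n(\widehat g(\theta_0)-g)+o_p(1)$. The linear term is thus spanned by the moments, and by (A6) it carries the share $1/(1+\kappa)$ of the variance of each coordinate in (2). Consistency of $1/(1+J/K)$ follows from (A7). ∎

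**Proof of Corollary 2.** The squared lengths of $I_0$ and $I_1$, relative to the interval based on (3), converge in probability to $1/(1+\kappa)$ and $1-1/(1+\kappa)$. This gives the coverage probabilities. If $n|g|^2\to\infty$, then $\tau_n=o(|g|)$, so $J\to_p\infty$. The rule then reports $I_1$ with probability tending to one, and $I_1$ has limiting coverage zero when $\kappa=0$. ∎

**Proof of Proposition 2.** It suffices to consider subsequences on which $K\to\infty$ or $K$ is constant.

Suppose $K\to\infty$. By (A5) and (A6), $\widehat u(\theta_0)/\tau_n$ is asymptotically normal with variance the limit of $(G'WG)^{-1}$. Equation (A7) applies with $\check g=\widehat g(\theta_0)-\widehat G\widehat u(\theta_0)$. Hence $rF_R(\theta_0)\to_d\chi^2_r$, and $rc_\alpha$ converges to the corresponding quantile.

Now suppose $K$ is constant. Put $\Lambda_j=\sum_tf_j(t)\nu_t(\theta_*)$. By (A1), (A3), and the bounds following (A3),
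$$\widehat W^{-1}=\frac1K\sum_{j=1}^K\widehat\Lambda_j\widehat\Lambda_j',\qquad\widehat\Lambda_j=\Lambda_j+o_p(1),\qquad\sqrt n\,\widehat g(\theta_0)=\sqrt n\,g+\Lambda_0+O_p(|g|),$$
and $\widehat G=G+o_p(1)$.

The statistic is unchanged if $\widehat g$, $\widehat G$, and all $\widehat\Lambda_j$ are premultiplied by the same nonsingular matrix. Let $\Xi=(G'WG)^{-1}$, and choose a $q\times m$ matrix $H$ with $H'G=0$ and $H'W^{-1}H=I_m$. Premultiply by the matrix that stacks $\Xi G'W$ on $H'$. In the new coordinates,
$$G=\begin{pmatrix}I_p\\0\end{pmatrix},\qquad\Omega(\theta_*)=\begin{pmatrix}\Xi&0\\0&I_m\end{pmatrix},\qquad g=\begin{pmatrix}0\\g_2\end{pmatrix}.$$
The last equality is the first-order condition, and $|g_2|^2=g'Wg$. A further premultiplication by a matrix $I+o_p(1)$ makes $\widehat G$ exactly $(I_p,0)'$.

Let $a_n=(1+n|g_2|^2)^{-1/2}$, $y=a_n\sqrt n\,\widehat g(\theta_0)$, and $U=\sum_{j=1}^K\widehat\Lambda_j\widehat\Lambda_j'$. Write $x=y_1-U_{12}U_{22}^{-1}y_2$ and $U_{11\cdot2}=U_{11}-U_{12}U_{22}^{-1}U_{21}$. Partitioned inversion gives
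$$F_R(\theta_0)=\frac{K-m-r+1}{r}\cdot\frac{(Rx)'(RU_{11\cdot2}R')^{-1}Rx}{a_n^2+y_2'U_{22}^{-1}y_2}. \tag{A8}$$

Pass to a subsequence on which $a_n\to a_\infty$, $a_n\sqrt n\,g_2\to b_\infty$, and $\Xi$ converges. Then $a_\infty^2+|b_\infty|^2=1$. By Lemma 2(iii), jointly,
$$\widehat\Lambda_j\to_dZ_j\quad(1\le j\le K),\qquad y_1\to_da_\infty Z_{01},\qquad y_2\to_db_\infty+a_\infty Z_{02},$$
where $Z_0,\dots,Z_K$ are i.i.d. $N(0,\operatorname{diag}(\Xi,I_m))$ and $\Xi$ now denotes its limit. The limiting $U$ is nonsingular because $K\ge q$, and the limiting denominator in (A8) is positive almost surely. The continuous mapping theorem therefore applies.

In the limit, condition on $Z_{02},\dots,Z_{K2}$. The matrices $U_{12}U_{22}^{-1}$ and $U_{11\cdot2}$ are the coefficient and the residual sum of squares in a Gaussian regression of $Z_{j1}$ on $Z_{j2}$, $1\le j\le K$, with true coefficient zero. Hence
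$$x\sim N\big(0,\,(a_\infty^2+y_2'U_{22}^{-1}y_2)\,\Xi\big),$$
independently of $U_{11\cdot2}$, which is Wishart with $K-m$ degrees of freedom and scale $\Xi$. By the distribution of Hotelling's $T^2$, the limit of (A8) is $F(r,K-m-r+1)$. This law does not depend on the conditioning variables or on the subsequence. ∎

**Proof of Proposition 3.** For (i), apply Lemma 3 with $a=O_p(n^{-1/2})$ and $b=O_p(n^{-\beta/(2\beta+1)})$, as given by (A3) and (A4).

For (ii), fix $\delta\in(0,1)$ with $\tfrac12(\exp(\delta^2)-1)^{1/2}\le\eta$. Total variation is at most half the square root of the $\chi^2$ divergence, so it suffices to arrange $1+\chi^2\le\exp(\delta^2)$. Expectations of functions of a single observation are under the marginal law of $P_0$.

*Step 1: a bounded direction.* Let $x$ and $y$ be $e'A^{-1}s_t$ and $z_t$, each scaled to unit variance, with $y=0$ if $g=0$. Since $P_0$ is i.i.d., (1) shows that they are uncorrelated. Their fourth moments are bounded. Set $\zeta^0=(x+y)1\{|x+y|\le T\}$. By Cauchy–Schwarz and Markov's inequality, $\mathbb E[x\zeta^0]=1+O(1/T)$, and the same holds for $y$ if $g\ne0$.

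Fix a large constant $T$ and put $\zeta=(\zeta^0-\mathbb E\zeta^0)/(2T)$. This is a function of $X_t$ with mean zero and $|\zeta|\le1$. For a constant $c_1>0$,
$$e'A^{-1}\mathbb E[s_t\zeta]\ge c_1,\qquad\mathbb E[z_t\zeta]\ge c_1|g|. \tag{A9}$$
Write $\mu(\theta)=\mathbb E[g(X_t,\theta)\zeta(X_t)]$. Its derivatives up to order $d$ are bounded.

*Step 2: small misspecification.* Suppose $|g|n^{-\beta/(2\beta+1)}<n^{-1/2}$, so that $|g|\le n^{-1/(4\beta+2)}$. Let $P_1$ be i.i.d. with density $1+\varepsilon\zeta$ relative to the marginal of $P_0$, where $\varepsilon=\delta/\sqrt n$. Then $1+\chi^2\le(1+\varepsilon^2)^n\le\exp(\delta^2)$.

We have $\delta g=\varepsilon\mu$ and $\|\delta\Omega\|_{C^2}=O(\varepsilon)$. For two-step GMM, the second bound includes the $O(\varepsilon)$ movement of $\phi_0$ given by Lemma 3. By (A1), $\ell=\varepsilon\,\mathbb E[s_t\zeta]+O(\varepsilon|g|)$. Lemma 3 and (A9) show that $e'\theta_0$ moves by at least $c_1\varepsilon/2$ for large $n$. All absolute moments at most double, so Assumption 1(i)–(ii) holds with larger constants.

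*Step 3: large misspecification.* Otherwise, set
$$L=n^{1/(2\beta+1)},\qquad\rho=1-1/L,\qquad\varepsilon^2=\delta L^{-\beta-1}.$$
Let $\xi_t\in\{-1,1\}$ be the stationary Markov chain that keeps its state with probability $\rho$ and otherwise redraws it uniformly. Under $P_1$, the $X_t$ are independent given $\xi$, with densities $1+\varepsilon\xi_t\zeta$.

The marginal law is unchanged, so $g(\cdot)$ and $\phi_0$ are unchanged. For $h\ne0$, the autocovariance of the moments is $\varepsilon^2\rho^{|h|}\mu(\theta)\mu(\theta)'$. Thus $\Omega(\theta)$ changes by $\lambda\mu(\theta)\mu(\theta)'$, where
$$\lambda=2\varepsilon^2(L-1)\asymp n^{-\beta/(2\beta+1)}.$$
Substitution in Lemma 3 gives $\ell=-\lambda\,\mathbb E[s_t\zeta]\,\mathbb E[z_t\zeta]$, with remainder $O(\lambda^2|g|)$. By (A9), $e'\theta_0$ moves by at least $c_1^2\lambda|g|/2$ for large $n$.

To bound the divergence, let $\xi'$ be an independent copy of $\xi$. Then
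$$1+\chi^2=\mathbb E\prod_{t=1}^n\big(1+\varepsilon^2\,\mathbb E[\zeta^2]\,\xi_t\xi_t'\big).$$
Odd moments of $\xi$ vanish. For $t_1<\dots<t_{2j}$, we have $\mathbb E\,\xi_{t_1}\cdots\xi_{t_{2j}}=\prod_{i=1}^j\rho^{t_{2i}-t_{2i-1}}$. Expanding the product and grouping consecutive dates into pairs gives
$$1+\chi^2\le\sum_{j\ge0}\frac1{j!}\Big(\varepsilon^4\sum_{t<u}\rho^{2(u-t)}\Big)^j\le\exp(\varepsilon^4nL)=\exp(\delta^2).$$

We next verify Assumption 1(ii) for $P_1$. The weighted covariance sum is at most $C\varepsilon^2L^{\beta+1}\le C$. For the cumulants, we use the law of total cumulance (Brillinger, 1969). It expresses a joint cumulant as the sum, over partitions of its arguments, of the joint cumulant of the blocks' conditional cumulants given $\xi$.

A conditional cumulant vanishes unless all dates in its block equal some $t$. It is then a polynomial in $\varepsilon\xi_t$ with bounded coefficients. Since $\xi_t^2=1$, it has the form $\alpha_0+\varepsilon\alpha_1\xi_t$ with $\alpha_0$ and $\alpha_1$ bounded. The one-block partition therefore contributes a bounded amount to the sum over lags. A partition with $j\ge2$ blocks contributes at most
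$$C\varepsilon^j\sum_{t_2,\dots,t_j}|\operatorname{cum}(\xi_0,\xi_{t_2},\dots,\xi_{t_j})|.$$

Let $h$ be the largest gap between consecutive ordered dates. The chain is redrawn within that gap except with probability $\rho^h$. It can thus be coupled, outside an event of that probability, with a version whose two sides are independent and whose joint cumulant is zero. Hence the cumulant is at most $C\rho^h$ in absolute value.

Since $h$ is at least the average of the $j-1$ gaps, the sum over dates is at most $CL^{j-1}$. Finally, $\varepsilon^jL^{j-1}\le L^{j(1-\beta)/2-1}\le1$, because $\beta\ge1$. This verifies part (ii), and part (i) holds because the marginal law is unchanged.

*Step 4: conclusion.* In both constructions, $\theta_0$, $\phi_0$, and the means and long-run covariances that define $\Omega$ and $\Sigma$ move by a uniformly vanishing amount. Assumption 1(iii) thus holds with constant $c/2$, and part (iv) holds by Lemma 3. All the new constants depend only on the original ones, which defines $\mathcal P'$. In each case the displacement of $e'\theta_0$ is at least a constant times the larger term of $\mathcal R_n(P_0)$.

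For the claim about estimators, the events that the error is below $c_0\mathcal R_n(P_0)/2$ for the two targets are disjoint. Their probabilities under the respective laws therefore sum to at most $1+\eta$. For the claim about intervals, an interval with coverage $1-\alpha$ under both laws contains both targets with $P_0$-probability at least $1-2\alpha-\eta$. ∎
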